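# A short proof of the near-minimaxity of wavelet thresholding under weak dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannaz and Wintenberger proved that thresholded wavelet density estimators keep their near-minimax $L^p$ rates over Besov balls when covariances of products of the observations decay like $e^{-ag^b}$ in the time gap $g$. We give a short, self-contained proof of the full theorem. It uses one counting argument, the inequalities of Markov and Hölder, and geometric series. It needs no Bernstein inequality, cumulants or Littlewood–Paley theory. The same proof allows a finer top resolution level and lowers the logarithmic factor in the critical case.

## 1. The theorem

Logarithms are in base 2.

**Wavelets.** Let $\phi,\psi$ be the scaling function and the wavelet of an orthonormal multiresolution analysis of $L^2(\mathbb R)$, of regularity $N$. Both are supported in $[-A,A]$ and bounded by $M_2$. For $\delta\in\{\phi,\psi\}$, $j\ge0$ and $k\in\mathbb Z$, put $\delta_{jk}(x)=2^{j/2}\delta(2^jx-k)$. This function is supported in $\Delta_{jk}=2^{-j}[k-A,k+A]$.

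**The density.** The observations $X_1,\dots,X_n$ have a common density $f\in L^2$ supported in $[-B,B]$. Its coefficients are $\alpha_{jk}=\int f\phi_{jk}$ and $\beta_{jk}=\int f\psi_{jk}$. Fix $0<\pi,r\le\infty$ and $1/\pi<s<N/2$, and put
$$\sigma=s+\tfrac12-\tfrac1\pi>\tfrac12 .$$
We assume that $f$ lies in the Besov ball $\mathcal B^s_{\pi,r}(M_1)$. All we use of this is
$$\|(c_j)_{j\ge0}\|_{\ell^r}\le M_1,\qquad\text{where } c_j=2^{j\sigma}\|(\beta_{jk})_k\|_{\ell^\pi}. \tag{1}$$

**Dependence.** There are $a,b,C_0>0$ with the following property. Fix $\delta,j,k$ and let $Z_i=\delta_{jk}(X_i)-\mathbb E\delta_{jk}(X_i)$. If $i_1\le\dots\le i_{u+v}$ and the largest gap between consecutive indices is $g=i_{u+1}-i_u\ge1$, then
$$\big|\operatorname{Cov}(Z_{i_1}\cdots Z_{i_u},\,Z_{i_{u+1}}\cdots Z_{i_{u+v}})\big|\le \frac{u+v+uv}{2}\,(2^{j/2}M_2)^{u+v-2}\,C_0e^{-ag^b}. \tag{D}$$
This is Assumption (D) of [GW], restricted to positive gaps. Stationarity is not needed.

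**The estimator.** Let $\hat\alpha_{jk}=\frac1n\sum_i\phi_{jk}(X_i)$ and $\hat\beta_{jk}=\frac1n\sum_i\psi_{jk}(X_i)$. Let $\gamma_\lambda(y)$ be the hard threshold $y\mathbf 1_{|y|>\lambda}$ or the soft threshold $\operatorname{sign}(y)(|y|-\lambda)_+$. Set
$$\hat f_n=\sum_k\hat\alpha_{j_0k}\phi_{j_0k}+\sum_{j=j_0}^{j_1}\sum_k\gamma_{\lambda_j}(\hat\beta_{jk})\psi_{jk},\qquad \lambda_j=K\sqrt{j/n}.$$
Here $j_0$ is the smallest integer larger than $(\log n)/(1+N)$, and $j_1$ is the largest integer smaller than $\log\big(n/(\log n)^\kappa\big)$.

**The rate.** For $1\le p<\infty$, let $\epsilon=s\pi-(p-\pi)/2$ and
$$\alpha=\frac{s}{1+2s}\quad\text{if }\epsilon\ge0,\qquad\qquad \alpha=\frac{s-1/\pi+1/p}{1+2s-2/\pi}\quad\text{if }\epsilon\le0 .$$

> **Theorem.** Let $1\le p<\infty$ and $\kappa\ge1+2/b$. There is $K_0$ such that for each $K\ge K_0$ there is $C$ with
> $$\mathbb E\|\hat f_n-f\|_p^p\le C\Big(\frac{\log n}{n}\Big)^{p\alpha}\Lambda_n,\qquad \Lambda_n=\begin{cases}1&\text{if }\epsilon\ne0,\\ (\log n)^{(1-\pi/r)_+}&\text{if }\epsilon=0,\end{cases}$$
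> for all $n\ge2$. The constants are uniform over the densities satisfying (1) and the processes satisfying (D).

Theorem 3.1 of [GW] is this statement with $\kappa=3+2/b$ and with the exponent $(p/2-(1\wedge\pi)/r)_+$ when $\epsilon=0$. In that case $p=\pi(2s+1)>2$, so
$$1-\pi/r<p/2-(1\wedge\pi)/r .$$
The theorem above therefore contains theirs.

As in the proof in [GW], the indices $s,\pi,r$ and the constant $K$ are fixed, and $C$ may depend on them. The appendix shows that $C$ cannot be uniform in $s$.

## 2. Previous work and what is new

For independent data the result is due to Donoho, Johnstone, Kerkyacharian and Picard [DJKP96]. The only proof under (D) that I know is that of [GW]. It has three parts:

1. The moment inequality of Doukhan and Louhichi [DL]. For a sum of $n$ terms its leading term in $L^q$ is of order $q\sqrt n$, which is too large for thresholds of order $\sqrt{(\log n)/n}$.
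2. The Bernstein inequality of Doukhan and Neumann [DN], which extends [KN] and supplies the missing tail bound. Its proof estimates cumulants of all orders and then applies a large deviation lemma.
3. An analysis of the risk of each coefficient, using both inequalities. The risks are summed over three ranges of levels by quoted wavelet norm inequalities, with separate bounds for $p\le2$ and $p>2$.

Later work such as [BK, DMNS] still relies on the inequality of [DN] or on its cumulant method. The general thresholding theory of [KP] is an alternative to part 3 for $p>1$. It takes moment and deviation bounds as hypotheses, and it uses unconditionality of the basis. The results of [L, DM] concern other estimators and other dependence conditions.

**The new proof.** Lemma 1 replaces parts 1 and 2. It starts from the device of [DL], which is to cut a product at its largest time gap. The new step is to iterate the cut and to use the fact that the $m$ resulting pieces *remain in order*. This gains a factor $1/m!$, which turns $q\sqrt n$ into $\sqrt{qn}$. A single moment of order $q\asymp\log n$ then controls all coefficients at once. Part 3 becomes a deterministic estimate, which one pointwise inequality handles for all $p$.

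**By-products.**

- For summands of size $H$, the inequality of [DN] gives deviations of order $\sqrt{nq}+Hq^{2+1/b}$ at probability $e^{-q}$. Lemma 1 gives $\sqrt{nq}+Hq^{1+1/b}$, so $\kappa$ can be lowered from $3+2/b$ to $1+2/b$. Unlike [DN], we do not obtain the exact variance in the leading term, and we do not need it.
- The critical exponent drops to $(1-\pi/r)_+$, which is exact for this estimator.

**Borrowed ideas.** The reduction of thresholding to a deterministic problem on one event comes from [DJKP95]. Lemma 2 is a variant of Temlyakov's inequality [T], used for thresholding in [KP], and we prove it by a splitting in the manner of Hedberg [H]. Critical logarithmic factors were studied for Gaussian noise in [DJKP97], and I claim no novelty for the exponent in independent models.

## 3. A moment inequality

A *word* is a nondecreasing sequence $I=(i_1,\dots,i_\ell)$ in $\{1,\dots,n\}$, of length $|I|=\ell\ge1$. Write $Z_I=Z_{i_1}\cdots Z_{i_\ell}$. For $\ell\ge2$, let $g(I)=\max_h(i_{h+1}-i_h)$. Juxtaposition of words means concatenation.

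> **Lemma 1.** Let $Z_1,\dots,Z_n$ be bounded centred random variables. Suppose that every word $I$ with $|I|\ge2$ has a cut $I=I'I''$ such that
> $$|\operatorname{Cov}(Z_{I'},Z_{I''})|\le w(I):=DH^{|I|-2}e^{-a\,g(I)^b}.$$
> Put $\tau=1+\int_0^\infty e^{-ax^b}dx$. Then for every even $q$ with $2\le q\le 2n$,
> $$\big(\mathbb E(Z_1+\dots+Z_n)^q\big)^{1/q}\le2\max\Big\{\sqrt{2\tau Dnq},\ \tau Hq(2q)^{1/b}\Big\}.$$

*Proof.* Put $w(I)=0$ when $|I|=1$, in which case $\mathbb EZ_I=0$. For longer words, $|\mathbb EZ_I|\le w(I)+|\mathbb EZ_{I'}|\,|\mathbb EZ_{I''}|$. By induction on the length,
$$|\mathbb EZ_I|\le\sum_{m\ge1}\ \sum_{I=I_1\cdots I_m}w(I_1)\cdots w(I_m). \tag{2}$$

Consider the words with a given first letter and a given length $\ell\in[2,q]$. Each is determined by its $\ell-1$ gaps, and $g(I)^b$ is at least the average of their $b$-th powers. So the sum of $w$ over these words is at most
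$$DH^{\ell-2}\Big(\sum_{g\ge0}e^{-ag^b/(\ell-1)}\Big)^{\ell-1}\le DH^{\ell-2}\big(\tau(\ell-1)^{1/b}\big)^{\ell-1}\le \tau D\,L^{\ell-2}, \tag{3}$$
where $L=\tau H(2q)^{1/b}$. The first inequality compares the sum with an integral. The second uses $(\ell-1)^{\ell-1}\le 2^{\ell-2}q^{\ell-2}$.

Now sum (2) over all words of length $q$. Only pieces of length at least 2 contribute, so $m\le q/2\le n$. There are at most $2^q$ possible lists of lengths $(|I_1|,\dots,|I_m|)$. The first letters of the pieces form a nondecreasing sequence, so they can be chosen in at most $\binom{n+m-1}{m}\le(2n)^m/m!$ ways. Given the lengths and first letters, drop all other constraints and apply (3) to each piece. This gives
$$\mathbb E\Big(\sum_iZ_i\Big)^q\le q!\sum_{|I|=q}|\mathbb EZ_I|\le2^q\max_{1\le m\le q/2}\frac{q!}{m!}\,(2\tau Dn)^mL^{q-2m}.$$
Since $q!/m!\le q^{q-m}$, each term in the maximum is at most
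$$(2\tau Dnq)^m(qL)^{q-2m}\le\max\big\{\sqrt{2\tau Dnq},\,qL\big\}^q. \qquad\square$$

## 4. A deterministic estimate

From now on, $\lesssim$ hides constants that depend only on the fixed parameters, and
$$\eta=\sqrt{(\log n)/n}\in[n^{-1/2},1).$$
We record four elementary facts.

**(a)** At level $j$, each point lies in at most $2A+1$ intervals $\Delta_{jk}$, so $\sum_k|\delta_{jk}|\lesssim2^{j/2}$. Only $O(2^j)$ of these intervals meet $[-B,B]$, and they lie in $[-B-2A,B+2A]$. For all other $k$, the true coefficients vanish, and so do the empirical ones almost surely.

**(b)** We have $|\alpha_{0k}|\le M_2$ and, by (1), $|\beta_{jk}|\le M_12^{-j\sigma}$. Since $\sigma>1/2$, the wavelet series of $f$ converges absolutely and uniformly. Hence $\|f\|_\infty\le F$ for a constant $F$.

**(c)** We have $\epsilon=\sigma\pi-(p/2-1)$, and $\epsilon>0$ exactly when $p<\pi(2s+1)$. The definition of $\alpha$ can be written
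$$2p\alpha-p=-\frac p{2s+1}\quad(\epsilon\ge0),\qquad\qquad 2p\alpha-p=-\pi+\frac\epsilon\sigma\quad(\epsilon\le0).$$
Also $\alpha\le s/(2s+1)$, because the two formulas for $\alpha$ agree at $\epsilon=0$ and the second decreases in $p$.

**(d)** For $0<\mu<\nu$ and $y>0$, splitting at $2^j=y$ into two geometric series gives
$$\sum_{j\in\mathbb Z}2^{j\mu}\min\{1,(y2^{-j})^\nu\}\le C_{\mu,\nu}\,y^\mu .$$

> **Lemma 2.** If $0<t<p$ and $\theta_{jk}\in[0,1]$ for $j\ge0$, $k\in\mathbb Z$, then
> $$\Big\|\sum_{j,k}\theta_{jk}|\psi_{jk}|\Big\|_p^p\le C_{p,t,A,M_2}\sum_{j,k}2^{j(p/2-1)}\theta_{jk}^t .$$

*Proof.* Define $R\ge0$ by $R^p=\sum_{j,k}2^{jp/2}\theta_{jk}^t\mathbf 1_{\Delta_{jk}}$. If $x\in\Delta_{jk}$, then $\theta_{jk}\le(R(x)^22^{-j})^{p/(2t)}$. By (a) and (d),
$$\sum_{j,k}\theta_{jk}|\psi_{jk}(x)|\lesssim\sum_j2^{j/2}\min\big\{1,(R(x)^22^{-j})^{p/(2t)}\big\}\lesssim R(x).$$
This is trivially true when $R(x)$ is $0$ or $\infty$. Raise to the power $p$ and integrate, using $|\Delta_{jk}|=2A2^{-j}$. $\square$

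> **Lemma 3.** Under (1),
> $$\Big\|\sum_{j,k}\min\{|\beta_{jk}|,\eta\}\,|\psi_{jk}|\Big\|_p^p\lesssim\eta^{2p\alpha}\Lambda_n .$$

*Proof.* Put $\theta_{jk}=\min\{1,|\beta_{jk}|/\eta\}$ and $T_j=2^{j(p/2-1)}\sum_k\theta_{jk}^t$. By Lemma 2, it suffices to prove $\sum_jT_j\lesssim\eta^{2p\alpha-p}\Lambda_n$ for one fixed $t\in(0,p)$.

*Case $\epsilon>0$.* Choose $p/(2s+1)<t<\min\{p,\pi\}$ and put $y=\eta^{-2/(2s+1)}$. Level $j$ has $O(2^j)$ nonzero coefficients, so Hölder's inequality and (1) give $\sum_k|\beta_{jk}|^t\lesssim2^j2^{-jt(s+1/2)}$. Together with $\theta_{jk}\le1$, this yields
$$T_j\lesssim2^{jp/2}\min\{1,(y2^{-j})^{t(s+1/2)}\}.$$
Since $t(s+1/2)>p/2$, facts (d) and (c) give $\sum_jT_j\lesssim y^{p/2}=\eta^{2p\alpha-p}$.

*Case $\epsilon\le0$.* Now $p>\pi$. Choose $\max\{\pi,p-2\}<t<p$ and put $y=\eta^{-1/\sigma}$. By (1),
$$\sum_k\theta_{jk}^\pi\le\eta^{-\pi}c_j^\pi2^{-j\sigma\pi}\qquad\text{and}\qquad\theta_{jk}\lesssim\min\{1,(y2^{-j})^\sigma\}.$$
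Writing $\theta^t=\theta^\pi\theta^{t-\pi}$, we get
$$T_j\lesssim\eta^{-\pi}c_j^\pi\,2^{-j\epsilon}\min\{1,(y2^{-j})^{\sigma(t-\pi)}\}.$$

If $\epsilon<0$, use $c_j\le M_1$ and (d). Fact (d) applies because $\sigma(t-\pi)+\epsilon=\sigma t-(p-2)/2>0$. It gives $\sum_jT_j\lesssim\eta^{-\pi}y^{-\epsilon}=\eta^{2p\alpha-p}$.

If $\epsilon=0$, then $\eta^{-\pi}=\eta^{2p\alpha-p}$. The levels with $2^j>y$ contribute $O(\eta^{-\pi})$, by a geometric series. Since $y\le\eta^{-2}\le n$, there are at most $1+\log n$ other levels. Over those, $\sum c_j^\pi\lesssim(\log n)^{(1-\pi/r)_+}$. This follows from Hölder's inequality if $r>\pi$, and from $\|c\|_{\ell^\pi}\le\|c\|_{\ell^r}$ if $r\le\pi$. $\square$

## 5. Proof of the theorem

Empirical coefficients at level $j$ are bounded by $M_22^{j/2}$. So (a) gives $\|\hat f_n\|_\infty\lesssim2^{j_0}+2^{j_1}\lesssim n$. By (a) and (b), almost surely
$$\|\hat f_n-f\|_p^p\lesssim n^p. \tag{4}$$
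We may therefore assume that $n$ is large, and in particular that $j_0\le j_1$.

**Step 1: one good event.** Fix $\delta$, $k$ and $j\le j_1$. The variables $Z_i$ in (D) satisfy the hypothesis of Lemma 1 with
$$H=2^{j/2+1}M_2,\qquad D=\max\{2C_0,F\}.$$
Indeed, if $g(I)\ge1$, cut at a largest gap and use (D) with $u+v+uv\le2^{u+v}$. If $g(I)=0$, then $|Z_i|\le H$ and the Cauchy–Schwarz inequality give
$$|\operatorname{Cov}(Z_i^u,Z_i^v)|\le H^{u+v-2}\,\mathbb EZ_i^2\le H^{u+v-2}F.$$

Let $q$ be the smallest even integer with $q\ge(2p+1)\log n$. Since $2^j\le n/(\log n)^{1+2/b}$, both terms in Lemma 1 are $O(\sqrt{n\log n})$. Thus $\frac1n\sum_iZ_i$ has $L^q$ norm at most $C_*\eta$, where $C_*\ge1$ depends only on $p,a,b,D,M_2$. By Markov's inequality,
$$\mathbb P\Big(\Big|\frac1n\sum_iZ_i\Big|>2C_*\eta\Big)\le2^{-q}\le n^{-2p-1}.$$

Let $G$ be the event that
$$|\hat\alpha_{j_0k}-\alpha_{j_0k}|\le2C_*\eta\quad\text{and}\quad|\hat\beta_{jk}-\beta_{jk}|\le2C_*\eta\qquad\text{for all }k\text{ and }j_0\le j\le j_1 .$$
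By (a), only $O(n)$ coefficients matter, so $\mathbb P(G^c)\lesssim n^{-2p}$. By (4), the event $G^c$ contributes $O(n^{-p})=O(\eta^{2p\alpha})$ to the risk.

**Step 2: the error on $G$.** Take $K_0=4C_*\sqrt{1+N}$ and $K\ge K_0$. Then
$$4C_*\eta\le\lambda_j\le K\eta\qquad(j_0\le j\le j_1).$$
Let $d_{jk}$ be the coefficient of $\psi_{jk}$ in $\hat f_n-f$, for $j\ge j_0$. On $G$ there are three cases.

- If $j\le j_1$ and $|\beta_{jk}|\le\lambda_j/2$, then $|\hat\beta_{jk}|\le\lambda_j$, so $d_{jk}=-\beta_{jk}$.
- If $j\le j_1$ and $|\beta_{jk}|>\lambda_j/2$, then $|d_{jk}|\le\frac32\lambda_j$, because $|\gamma_\lambda(y)-y|\le\lambda$.
- If $j>j_1$, then $d_{jk}=-\beta_{jk}$. Moreover $|\beta_{jk}|\le M_1((\log n)^\kappa/n)^\sigma\lesssim\eta$, because $\sigma>1/2$.

In each case $|d_{jk}|\lesssim\min\{|\beta_{jk}|,\eta\}$. Hence, on $G$ and almost everywhere,
$$|\hat f_n-f|\lesssim\eta2^{j_0/2}\,\mathbf 1_{[-B-2A,\,B+2A]}+\sum_{j,k}\min\{|\beta_{jk}|,\eta\}\,|\psi_{jk}| .$$
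Since $N>2s$, the first term is controlled by
$$\eta2^{j_0/2}\lesssim\sqrt{\log n}\;n^{-N/(2+2N)}\lesssim n^{-s/(2s+1)}\le\eta^{2\alpha}.$$
Lemma 3 controls the second. So $\|\hat f_n-f\|_p^p\lesssim\eta^{2p\alpha}\Lambda_n$ on $G$. Together with Step 1, this proves the theorem. $\blacksquare$

*Remark.* The constant $K_0$ depends on the Besov ball only through the bound $F$ on $\|f\|_\infty$. If (D) is also assumed at gap zero, we may take $D=2C_0$, and this dependence disappears.

## Appendix: the critical exponent is exact for this estimator

This appendix is not used in the proof. Let $\epsilon=0$ and $r>\pi$, which is the only case with $\Lambda_n\ne1$. Take independent observations, so that (D) holds. Let $\psi$ have more than $s$ vanishing moments, so that smooth compactly supported functions have finite Besov norm. We show that for $M_1$ large, $K\ge K_0$ and $n$ large, the maximal risk over the ball is $\gtrsim\eta^{2p\alpha}\Lambda_n$.

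Fix a smooth density $f_0$ supported in $[-B,B]$ that is a positive constant on an interval $U$. Fix $1/(s+1/2)<\mu<\nu<1/\sigma$. There are $\asymp\log n$ levels with $\eta^{-\mu}\le2^j\le\eta^{-\nu}$, and for large $n$ they lie between $j_0$ and $j_1$. At each such level, select
$$m_j=\big\lceil(\log n)^{-\pi/r}(\eta2^{j\sigma})^{-\pi}\big\rceil$$
indices $k$. The quantity being rounded tends to infinity, since $\nu\sigma<1$. Also $\sum_jm_j2^{-j}\to0$, since $\mu(s+1/2)>1$. So the selected intervals $\Delta_{jk}$ can all be chosen disjoint and inside $U$.

Let $f=f_0+\eta\sum\psi_{jk}$, summed over the selected pairs. This is a density for large $n$, because $\int\psi=0$ and $\eta2^{j/2}\le\eta^{1-\nu/2}\to0$. Its Besov norm stays bounded, because $2^{j\sigma}\eta\,m_j^{1/\pi}\lesssim(\log n)^{-1/r}$.

Each selected coefficient of $f$ equals $\eta\le\lambda_j/2$, so on $G$ it is estimated by zero. Hölder's inequality gives
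$$\eta=\Big|\int(\hat f_n-f)\psi_{jk}\Big|\lesssim2^{j(1/p-1/2)}\|\hat f_n-f\|_{L^p(\Delta_{jk})}.$$
Sum the $p$-th powers over the disjoint intervals and use $\sigma\pi=p/2-1$. On $G$ we obtain
$$\|\hat f_n-f\|_p^p\gtrsim\eta^p\sum_jm_j2^{j(p/2-1)}\gtrsim\eta^{p-\pi}(\log n)^{1-\pi/r}=\eta^{2p\alpha}\Lambda_n .$$
Since $\mathbb P(G)\to1$, the claim follows.

These densities also lie in the balls of smoothness $s'<s$, for which $\epsilon<0$. If $C$ were uniform in $s'$, letting $s'\uparrow s$ at fixed $n$ would remove the factor $\Lambda_n$. So the constant must depend on $s$, both here and in [GW].
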